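\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The Kashaev representation is dense and not faithful]{The Kashaev representation from the quantum plane has dense image and is not faithful}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Frenkel and Kim obtained a mutation operator and an operator of order three from the representation theory of the quantum plane, and identified the resulting representation of the Kashaev group $\widehat G_I$ with the one underlying quantum Teichm\"uller theory. We show that, as soon as the index set $I$ has two elements, the image of this unitary representation is strongly dense in the group of all unitary operators. Hence the representation is irreducible and the Frenkel--Kim equivalence is unique. The representation also determines the parameter $b$ up to inversion. Finally, we find two relations between the generating operators which do not follow from Kashaev's, so that the representation is not faithful, even projectively.
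\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Teichm\"uller space of a punctured surface was quantized by Kashaev \cite{K98} and by Chekhov and Fock \cite{CF}. In Kashaev's version every triangle of an ideal triangulation carries a copy of $L^2(\R)$. Changes of triangulation are composed from two unitary operators: $\bA$, which rotates one triangle, and $\bT$, which flips the common edge of two. For any set $I$ of triangles these operators give a projective representation of the group $G_I$ generated by elements $a_j$, $t_{jk}$ and transpositions $p_{jk}$, whose main relations are
\begin{align}
\label{rel1} a_j^3&=1,\\
\label{rel2} a_jt_{jk}a_k&=a_kt_{kj}a_j,\\
\label{rel3} t_{jk}a_jt_{kj}&=a_ja_kp_{jk},\\
\label{rel4} t_{k\ell}t_{jk}&=t_{jk}t_{j\ell}t_{k\ell}.
\end{align}
We denote by $\rho_b$ the corresponding representation of a central extension $\widehat G_I$. Here $b$ is the parameter of the quantum dilogarithm $\Psi_b$ which enters $\bT$.

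Frenkel and Kim \cite{FK} explained where $\rho_b$ comes from. The modular double of the quantum plane has a canonical representation $\mathcal H$ with $\mathcal H\otimes\mathcal H\cong M\otimes\mathcal H$. Associativity and duality give operators on $M\otimes M$ and on $M$. Their main theorem says that these operators represent $\widehat G_I$ and that, after the duality operator is normalized to be unitary, this representation is equivalent to $\rho_b$. The introduction of \cite{FK} also calls the representation obtained from the quantum plane faithful, but no proof of this is given.

Subsequent work has gone mainly in two directions. The mutation operator was extended to Borel subalgebras of higher rank by Ip \cite{Ip}, and placed in the theory of locally compact quantum groups in \cite{DSSV}, \cite{DJM}. For a fixed surface, Kim gave a full proof that Kashaev's relations present the groupoid of decorated triangulations \cite{Kim1}, and he studied irreducible representations of the algebra of observables \cite{Kim2}. Funar and Kashaev computed the resulting central extension of the mapping class group \cite{FuK}. The results for a fixed surface involve only those words in $\bT$ and $\bA$ in which every flip is applied to adjacent triangles. As far as we know, neither the image nor the kernel of the representation of the whole group $\widehat G_I$ has been examined.

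In this paper we show that the image is as large as it can be. For every finite $I$ with $|I|\ge2$, and for every $b$ with $\Re b>0$ which is real or of modulus one,
\begin{equation}\label{intro:dense}
\overline{\rho_b(\widehat G_I)}=U(L^2(\R^I))
\end{equation}
in the strong operator topology (Theorem \ref{thm:dense}). Thus every unitary operator on a tensor power of $M$ with at least two factors is a limit of compositions of the associativity and duality operators. It follows that $\rho_b$ is irreducible and that the equivalence found in \cite{FK} is unique up to a scalar. We also prove that $\rho_b$ and $\rho_{b'}$ are equivalent only for $b'=b^{\pm1}$ (Theorem \ref{thm:ineq}), and that \eqref{intro:dense} persists for infinite tensor products (Corollary \ref{cor:infinite}).

On the other hand, $\rho_b$ is never faithful for $|I|\ge2$, even modulo the center (Theorem \ref{thm:unfaithful}). Put
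\begin{equation}\label{def:fr}
f_{jk}=a_j^{-1}a_kt_{jk}a_k,\qquad r_{jk}=f_{jk}\,a_ja_k^{-1}f_{jk},
\end{equation}
and let $\bR_{jk}$ be the corresponding word in $\bT$ and $\bA$. Then
\begin{equation}\label{newrel}
(\bA_2\bR_{12})^6\bA_2=\bA_2(\bA_2\bR_{12})^6,\qquad \bR_{13}\bR_{23}=\bR_{23}\bR_{13}.
\end{equation}
The first relation fails in $G_{\{1,2\}}$, and the second fails in $G_I$ whenever $I\supset\{1,2,3\}$. Since $G_I$ has order three for $|I|=1$, the condition $|I|\ge2$ is sharp in both theorems. We do not determine the whole kernel.

Both results rest on one observation: conjugation by a single quantum dilogarithm turns $\bR_{12}$ into the linear substitution $x_1\mapsto-x_1-x_2$. This gives \eqref{newrel}, and it places a large family of commuting products of quantum dilogarithms in the image. Their limits are piecewise Gaussian operators, and an approximation on thin cones then produces one-parameter subgroups in the closure.

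The density theorem is an infinite-dimensional analogue of the theorems of Freedman, Larsen and Wang on Jones and $SO(3)$ quantum representations \cite{FLW}, \cite{LW}, with the Kashaev group in place of a braid or mapping class group. The last step of its proof uses the Lie algebra method familiar from universality results in quantum computation, such as \cite{LB}, where continuous families of gates are available from the outset. To see that the second relation in \eqref{newrel} is new we use a solution of the pentagon equation over a division ring, of the kind introduced by Kashaev and Sergeev \cite{KS}; see also \cite{DS}.

\section{Quantum dilogarithm and the Kashaev representation}

\subsection{Quantum dilogarithm}

Throughout, $\Re b>0$ and $b$ is real or $|b|=1$. We write
\[
\e(t)=e^{2\pi it},\qquad \gamma(t)=e^{\pi it^2}.
\]
For $x\in\R$, Faddeev's quantum dilogarithm is
\begin{equation}\label{Psi}
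\Psi(x)=\Psi_b(x)=e^{i\theta(x)},\qquad
i\theta(x)=\frac14\int_{\R+i\delta}\frac{e^{-2ixw}}{\sinh(bw)\sinh(w/b)}\frac{dw}{w},
\end{equation}
where $\delta>0$ is small. By \cite[\S6.1]{FKV}, the function $\theta$ is real and
\begin{equation}\label{inversion}
\Psi(x)\Psi(-x)=c\,\gamma(x),\qquad c=\Psi(0)^2 .
\end{equation}
The integral shows that $\theta$ is real analytic and that
\begin{equation}\label{decay}
\theta(x),\ \theta'(x)=O(e^{2\delta x}),\qquad x\to-\infty .
\end{equation}
The function $\theta'$ does not vanish identically on $(-\infty,0)$, since otherwise $\Psi$ would be constant, contradicting \eqref{inversion}.

\subsection{The Kashaev group and its representation}

\begin{definition}
The group $G_I$ has generators $a_j$, $t_{jk}$, $p_{jk}$ for distinct $j,k\in I$. The $p_{jk}$ satisfy the relations of transpositions and act on all generators by permuting indices, generators with disjoint sets of indices commute, and \eqref{rel1}--\eqref{rel4} hold for distinct $j,k,\ell$. The group $\widehat G_I$ has an additional central generator $z$, which multiplies the right-hand side of \eqref{rel3}.
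\end{definition}

The commutation and permutation relations are left implicit in \cite{FK}. Omitting them would only enlarge the kernels considered below.

Let $p=\frac1{2\pi i}\frac{d}{dx}$ on $L^2(\R)$. Subscripts on operators refer to the factors of $L^2(\R^I)=L^2(\R)^{\otimes I}$. Kashaev's operators are
\[
\bT_{12}=\e(p_1x_2)\,\Psi(x_1+p_2-x_2)^{-1},\qquad
(\bA\psi)(x)=e^{-\pi i/12}\gamma(x)\int_\R\e(xy)\psi(y)\,dy ;
\]
they carry tildes in \cite{FK}. Conjugation by $\bA$ permutes three operators cyclically:
\begin{equation}\label{Aconj}
x\ \mapsto\ p-x\ \mapsto\ -p\ \mapsto\ x .
\end{equation}

\begin{theorem}[\cite{K98}, \cite{K00}; {\cite[\S5]{FK}}]\label{thm:FK}
The operators $\bA_j$, $\bT_{jk}$, the permutations $P_{(jk)}$ of the factors, and the scalar $z=e^{-\pi i(b+b^{-1})^2/12}$ define a unitary representation $\rho_b$ of $\widehat G_I$. If $b>0$ and $b^2\notin\mathbb Q$, there is a unitary operator $U:L^2(\R)\to M$ such that $(U\otimes U)\bT(U\otimes U)^{-1}$ is the mutation operator of the quantum plane and $U\bA U^{-1}$ is its unitarily normalized duality operator $\bA^{(0)}$.
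\end{theorem}

We write $X\doteq Y$ if two unitary operators are proportional. Two unitary operators which conjugate all $x_j$ and $p_j$ in the same way are proportional, because the Schr\"odinger representation is irreducible. For real $s$ one has
\[
\e(sp)\,x\,\e(-sp)=x+s,\qquad \e(sx)\,p\,\e(-sx)=p-s,\qquad \gamma(x)\,p\,\gamma(x)^{-1}=p-x .
\]
If $w,w'$ are real linear combinations of $p$ and $x$, then
\begin{equation}\label{Weyl}
\e(sw)\e(sw')=\gamma(s)^{\omega(w,w')}\,\e(s(w+w')),
\end{equation}
where $\omega$ is the alternating form with $\omega(p,x)=1$ and $\gamma(s)^\lambda$ means $e^{\pi i\lambda s^2}$. By the spectral theorem, $s$ may be replaced in these formulas by a self-adjoint operator acting in another tensor factor.

\section{Reflection operators and their relations}

\subsection{Reflection operator}

Let $(\Pi\psi)(x)=\psi(-x)$, and define operators on $L^2(\R)$ by
\[
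\xi=\Psi(x)\,p\,\Psi(x)^{-1},\qquad J=\Psi(x)\,\Pi\,\Psi(x)^{-1}.
\]
The triple $(x,\xi,J)$ is unitarily equivalent to $(x,p,\Pi)$. In particular $J^2=1$, $J\xi J=-\xi$, and
\begin{equation}\label{xi}
\e(s\xi)\,x\,\e(-s\xi)=x+s,\qquad \e(sx)\,\xi\,\e(-sx)=\xi-s .
\end{equation}
Following \eqref{def:fr}, put $\mathbf F_{jk}=\bA_j^{-1}\bA_k\bT_{jk}\bA_k$ and $\bR_{jk}=\mathbf F_{jk}\bA_j\bA_k^{-1}\mathbf F_{jk}$.

\begin{proposition}\label{prop:R}
One has $\bR_{12}\doteq\e(\xi_1x_2)J_1$.
\end{proposition}

\begin{proof}
By \eqref{Aconj}, $\bA_2^{-1}\bT_{12}\bA_2=\e(-p_1p_2)\Psi(x_1+x_2)^{-1}$. Since $\bA^3=1$, this gives
\[
\mathbf F_{12}=L\,\Psi(x_1+x_2)^{-1},\qquad L=(\bA_1\bA_2)^{-1}\e(-p_1p_2).
\]
Let $B=\bA_1\bA_2^{-1}$. The following table lists $XwX^{-1}$.
\[
\begin{array}{c|cccc}
X\ \backslash\ w & x_1 & x_2 & p_1 & p_2\\ \hline
L & p_2-x_2-p_1 & p_1-x_1-p_2 & x_1-p_1 & x_2-p_2\\
BL & x_1+x_2 & p_2-x_2-p_1 & p_1 & -x_2\\
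LBL & -x_1-x_2 & x_2 & x_1-p_1 & p_2-p_1+x_1\\
LBL\,\gamma(x_1+x_2)^{-1} & -x_1-x_2 & x_2 & -p_1 & p_2-p_1
\end{array}
\]
The last row is also the action of $\Lambda=\e(p_1x_2)\Pi_1$, so $LBL\,\gamma(x_1+x_2)^{-1}\doteq\Lambda$. Using the second row, then \eqref{inversion}, and then the last row, we get
\begin{align*}
\bR_{12}&=LBL\,\Psi(x_1)^{-1}\Psi(x_1+x_2)^{-1}\\
&\doteq\Lambda\,\Psi(-x_1-x_2)\Psi(x_1)^{-1}
=\Psi(x_1)\,\Lambda\,\Psi(x_1)^{-1}=\e(\xi_1x_2)J_1 .\qedhere
\end{align*}
\end{proof}

\subsection{New relations involving $\bT$ and $\bA$}

\begin{proposition}\label{prop:six}
One has $(\bA_2\bR_{12})^6\doteq\e(3\xi_1^2)$, and both relations \eqref{newrel} hold.
\end{proposition}

\begin{proof}
Let $K=\bA_2J_1$, so that $K^6=1$ and $\bA_2\bR_{12}\doteq K\e(-\xi_1x_2)$. The sixth power is proportional to the product of the operators $K^k\e(-\xi_1x_2)K^{-k}$ for $k=1,\dots,6$. By \eqref{Aconj}, this product is
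\[
\e(\xi_1(p_2-x_2))\,\e(\xi_1p_2)\,\e(\xi_1x_2)\,\e(\xi_1(x_2-p_2))\,\e(-\xi_1p_2)\,\e(-\xi_1x_2).
\]
Multiplying from left to right by means of \eqref{Weyl} gives $\gamma(\xi_1)^{1+2+2+1+0}=\e(3\xi_1^2)$. This operator acts in the first factor only, so it commutes with $\bA_2$. The second relation holds because $\e(\xi_1x_3)J_1$ and $\e(\xi_2x_3)J_2$ commute.
\end{proof}

\subsection{Independence from Kashaev's relations}

\begin{theorem}\label{thm:unfaithful}
If $|I|\ge2$, the kernel of $\rho_b$ contains an element whose image in $G_I$ is nontrivial.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:six}, the commutators $[(a_2r_{12})^6,a_2]$ and $[r_{13},r_{23}]$, formed in $\widehat G_I$, are represented by the identity. We show that the first is nontrivial in $G_{\{1,2\}}$ and that the second is nontrivial in $G_I$ for $|I|\ge3$.

From $a_j^3=1$ and $a_ja_k=a_ka_j$ we have
\[
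f_{jk}=a_ja_k\,(a_jt_{jk}a_k),\qquad f_{jk}f_{kj}=a_j^{-1}a_k\,(t_{jk}a_jt_{kj})\,a_j .
\]
Hence, given the remaining relations, \eqref{rel2} and \eqref{rel3} together are equivalent to
\begin{equation}\label{frel}
f_{jk}=f_{kj},\qquad f_{jk}^2=p_{jk}.
\end{equation}

Let $I=\{1,2\}$. Then \eqref{rel4} is vacuous, and \eqref{frel} shows that $G_I$ is the amalgamated product
\[
\langle a_1,a_2,p_{12}\rangle *_{\langle p_{12}\rangle}\langle f_{12}\rangle=(\Z_3\wr\Z_2)*_{\Z_2}\Z_4 .
\]
Also $r_{12}^2=1$, since $p_{12}$ inverts $a_1a_2^{-1}$. So the first commutator equals
\[
(a_2r_{12})^6\,a_2\,(r_{12}a_2^{-1})^6\,a_2^{-1}.
\]
In this word $f_{12}$ alternates with the elements $a_2^{\pm1}$ and $a_1a_2^{-1}$. None of these lies in $\langle p_{12}\rangle$, so the word is reduced and therefore nontrivial.

For $|I|\ge3$ we construct another action of $G_I$. Let $[z_0z_1z_2]$ be the class of a triple of distinct quaternions modulo the affine maps $z\mapsto\lambda z+\mu$. The class is determined by its coordinate $(z_1-z_0)^{-1}(z_2-z_0)\in\mathbb H$. The affine maps act simply transitively on pairs of distinct points. Therefore the rules
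\[
a[z_0z_1z_2]=[z_1z_2z_0],\qquad
t\bigl([z_0z_2z_3],[z_0z_1z_2]\bigr)=\bigl([z_1z_2z_3],[z_0z_1z_3]\bigr)
\]
define birational maps of the real vector spaces $\mathbb H$ and $\mathbb H^2$. Let $a_j$, $t_{jk}$ act on $\mathbb H^I$ in the indicated coordinates, and let $p_{jk}$ permute the coordinates.

We check the relations, abbreviating $z_k$ to $k$. Clearly $a^3=1$. Both $t_{23}t_{12}$ and $t_{12}t_{13}t_{23}$ send $([034],[023],[012])$ to $([234],[124],[014])$. Finally
\[
f_{12}([023],[201])=([312],[130]),
\]
so $f_{12}$ commutes with the transposition and its square is the transposition. Thus \eqref{frel} holds, and $G_I$ acts by birational maps.

In coordinates, with $D=1-s-u$,
\[
a(s)=(1-s)^{-1},\qquad a^{-1}(s)=1-s^{-1},\qquad f_{12}(s,u)=\bigl(D^{-1}(1-s),\,D^{-1}(1-u)\bigr).
\]
Hence $a_1a_2^{-1}f_{12}(s,u)=(s',u')=(-u^{-1}D,\,(1-u)^{-1}s)$. Since $1-s'-u'=(u(1-u))^{-1}D$, we obtain
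\[
r_{12}(s,u)=\bigl(D^{-1}(1-u)(1-s),\ D^{-1}uD\bigr).
\]
Take the first three coordinates to be $(2,\mathbf j,\mathbf i)$. This formula shows that both $r_{23}r_{13}$ and $r_{13}r_{23}$ are regular there. If $u^2=-1$, then $r_{12}(2,u)=(-u,u)$. So the first coordinate of the image is $-\mathbf i$ under $r_{23}r_{13}$, and it is $-D^{-1}\mathbf iD$ with $D=1-\mathbf j-\mathbf i$ under $r_{13}r_{23}$. These values differ.
\end{proof}

There is no conflict with the presentation of the groupoid of decorated triangulations in \cite{Kim1}, because a word in $G_I$ need not be a sequence of moves on any one surface.

\begin{remark}
The paper \cite{FK} also treats the operators $\bA\,\e(\mu p)$ with $\mu=im(b+b^{-1})/2$ and $m\in\R$, up to scalars and conjugation by $U$. The unnormalized duality operator has $m=1$. For $m\ne0$ these operators are unbounded. If they are composed formally, as in \cite[\S4.5]{FK}, the computations in Propositions \ref{prop:R} and \ref{prop:six} go through with $x_1-\mu$ in place of $x_1$ in the definitions of $\xi_1$ and $J_1$, and again give \eqref{newrel}. Our theorems concern the unitary case $m=0$.
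\end{remark}

\section{Closure of the Kashaev representation}

Until \S\ref{sub:dense} we take $I=\{1,2\}$. Let $\Gamma$ be the group generated by $\rho_b(\widehat G_I)$ and the scalars of modulus one. Let $\cG$ be its closure in the unitary group, which is a topological group for the strong topology. Both groups contain $P_{(12)}$, so all statements below remain true with the two indices exchanged.

We shall use functions of the commuting pairs $(x_1,x_2)$, $(\xi_1,x_2)$ and $(\xi_1,\xi_2)$. Each pair is unitarily equivalent to the first one. So if unimodular functions converge almost everywhere, or locally in measure, the corresponding operators converge strongly.

\subsection{Quantum dilogarithms in the image}

\begin{lemma}\label{lem:image}
The group $\Gamma$ contains $\e(3\xi_1^2)$, $\e(3\xi_2^2)$, the operator
\[
g=\e(3\xi_1x_2)\gamma(\xi_1)^{-3},
\]
and, for every $m\in18\Z$, the operators
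\[
\e(m\xi_1\xi_2)\qquad\text{and}\qquad D_m=\Psi(x_2+m\xi_1)\Psi(x_2)^{-1}.
\]
\end{lemma}

\begin{proof}
The first two operators come from Proposition \ref{prop:six}. Put $R^{(k)}=\bA_2^k\bR_{12}\bA_2^{-k}$. By Proposition \ref{prop:R}, \eqref{Aconj} and \eqref{Weyl},
\[
R^{(0)}R^{(1)}R^{(0)}R^{(2)}\doteq\e(\xi_1x_2)\,\e(\xi_1(x_2-p_2))\,\e(\xi_1x_2)\,\e(\xi_1p_2)=g .
\]
Hence $\Gamma$ contains $g^2\e(3\xi_1^2)=\e(6\xi_1x_2)$. Conjugating by $\bA_2^{-1}$ and inverting, we see that it contains $\e(6\xi_1p_2)$. By \eqref{xi}, $g\xi_2g^{-1}=\xi_2-3\xi_1$, so
\[
g\,\e(3\xi_2^2)\,g^{-1}=\e(3\xi_2^2)\,\e(-18\xi_1\xi_2)\,\e(27\xi_1^2).
\]
Thus $\e(18\xi_1\xi_2)\in\Gamma$. Finally, $D_m=\e(m\xi_1p_2)\,\e(-m\xi_1\xi_2)$ by the definition of $\xi_2$.
\end{proof}

\subsection{Piecewise Gaussian operators}

\begin{lemma}\label{lem:VE}
The group $\cG$ contains
\[
V=\bigl(c\gamma(x_2)\bigr)^{\sgn\xi_1}\qquad\text{and}\qquad E=\Psi(x_2)\Psi(-x_2)^{-1}.
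\]
\end{lemma}

\begin{proof}
As a function of $(s,x)=(\xi_1,x_2)$,
\[
D_m^3D_{2m}^{-3}D_{3m}=\frac{\Psi(x+ms)^3\,\Psi(x+3ms)}{\Psi(x+2ms)^3\,\Psi(x)} .
\]
If $ms\to-\infty$, this tends to $\Psi(x)^{-1}$ by \eqref{decay}. If $ms\to+\infty$, it tends to $c\gamma(x)\Psi(x)^{-1}$, by \eqref{inversion}, \eqref{decay} and the identity
\[
3(x+y)^2-3(x+2y)^2+(x+3y)^2=x^2 .
\]
So the strong limits $V_\pm$ as $m\to\pm\infty$ in $18\Z$ exist and belong to $\cG$. Now $V=V_+V_-^{-1}$ and $E=(V_+V_-)^{-1}$.
\end{proof}

For a real measurable function $h=h(\xi_1)$ put $S_h=\e(h\xi_2)$. Conjugation by $S_h$ fixes $\xi_1$ and replaces $x_2$ by $x_2+h$. So the operators $V_h=S_hVS_h^{-1}$ satisfy
\begin{equation}\label{Vh}
V_hV_{-h}^{-1}=\e(2hx_2\sgn\xi_1),\qquad V_hV_{-h}V^{-2}=\e(h^2\sgn\xi_1).
\end{equation}
If $S_h\in\cG$, both operators in \eqref{Vh} belong to $\cG$. The next proposition passes from integer coefficients to real ones.

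\begin{proposition}\label{prop:real}
For every $\lambda\in\R$, the group $\cG$ contains $\e(\lambda|\xi_1|\xi_2)$ and $\e(\lambda\xi_1x_2)$.
\end{proposition}

\begin{proof}
Let $\cF$ be the set of real measurable functions $F(\xi_1,\xi_2)$ with $\e(F)\in\cG$. It is an additive group, closed under convergence almost everywhere. Conjugation by $P_{(12)}$, $\bR_{12}$ and $g$ shows that $\cF$ is invariant under the group $\mathcal L\subset GL_2(\Z)$ generated by the substitutions
\begin{equation}\label{subst}
(\xi_1,\xi_2)\ \mapsto\ (\xi_2,\xi_1),\quad(-\xi_1,\xi_2-\xi_1),\quad(\xi_1,\xi_2-3\xi_1).
\end{equation}
Let $\mathcal O$ be the orbit of the linear form $\xi_1$ under $\mathcal L$.

Apply \eqref{Vh} with $h=18\xi_1$. We get $324\,\xi_1|\xi_1|\in\cF$ and $\e(36|\xi_1|x_2)\in\cG$. Conjugating $\e(3\xi_2^2)$ by the latter operator gives $3(\xi_2-36|\xi_1|)^2\in\cF$, and hence $216\,|\xi_1|\xi_2\in\cF$. Put $N=648$. By $\mathcal L$-invariance, $N|\sigma|\tau\in\cF$ for every $\sigma\in\mathcal O$ and every linear form $\tau$ with integer coefficients.

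The forms $\xi_2\pm3k\xi_1$ lie in $\mathcal O$, and
\[
|\xi_2+3k\xi_1|-|\xi_2-3k\xi_1|\ \longrightarrow\ 2\xi_2\sgn\xi_1\qquad(k\to+\infty).
\]
Therefore $2N\xi_2^2\sgn\xi_1\in\cF$. We already know that $N\xi_1^2\sgn\xi_1$ and $N\xi_1\xi_2\sgn\xi_1$ are in $\cF$. Using $\mathcal L$-invariance again, we conclude that
\begin{equation}\label{qsgn}
2Nq\sgn\sigma\in\cF
\end{equation}
for every $\sigma\in\mathcal O$ and every quadratic form $q$ with integer coefficients.

Let $t=\xi_2/\xi_1$, and let $t_\sigma\in\R\cup\{\infty\}$ be the value of $t$ at which $\sigma$ vanishes. The substitutions \eqref{subst} act by $t\mapsto1/t$, $1-t$, $t-3$. So $\mathcal L$ contains the three maps $t\mapsto1/t$, $1-t$, $-2-t$. These are the boundary values of the reflections in the sides of the hyperbolic triangle
\[
\{\Im t>0,\ |t|\ge1,\ -1\le\Re t\le\tfrac12\},
\]
which has finite area. They generate a lattice, and every orbit of a lattice on the boundary circle is dense. Hence the points $t_\sigma$, $\sigma\in\mathcal O$, are dense in $\R$.

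For finite $t_\sigma$ one has $\sgn\sigma=\pm\sgn\xi_1\,\sgn(t-t_\sigma)$. Take $q=\xi_1(\alpha\xi_1+\beta\xi_2)$ in \eqref{qsgn} and subtract two such functions. We find that $\xi_1|\xi_1|\,\varphi(t)\in\cF$ for every finite sum $\varphi$ of functions
\[
4N(\alpha+\beta t)\,\mathbf 1_{(t_\sigma,t_{\sigma'})}(t),\qquad\alpha,\beta\in\Z .
\]

Fix $\lambda\in\R$ and an integer $k\ge1$. If $t_0$ is irrational, then $\Z+\Z t_0$ is dense in $\R$. So there are integers $\alpha,\beta$ and an open interval around $t_0$, with endpoints of the form $t_\sigma$, on which
\[
|4N(\alpha+\beta t)-\lambda t|<1/k .
\]
Choose a compact set of irrational points whose complement in $[-k,k]$ has measure less than $2^{-k}$. Cover it by finitely many such intervals, and subdivide their union at all the endpoints. This gives a function $\varphi_k$ of the above form which is within $1/k$ of $\lambda t$ on that compact set. By the Borel--Cantelli lemma, $\varphi_k(t)\to\lambda t$ almost everywhere. Hence $\lambda|\xi_1|\xi_2\in\cF$, which is the first assertion. The second follows from \eqref{Vh} with $h=\lambda|\xi_1|/2$.
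\end{proof}

\subsection{Multiplication operators}

By \eqref{xi}, conjugation by $\e(\lambda\xi_1x_2)$ replaces $(x_1,x_2)$ by $(x_1+\lambda x_2,x_2)$. These substitutions and their counterparts with exchanged indices generate $SL_2(\R)$. Thus every substitution from $SL_2(\R)$ in the variables $(x_1,x_2)$ is realized by conjugation with an element of $\cG$.

\begin{proposition}\label{prop:mult}
The group $\cG$ contains every unimodular measurable function of $(x_1,x_2)$.
\end{proposition}

\begin{proof}
Call a self-adjoint operator $H$ \emph{admissible} if $e^{itH}\in\cG$ for all real $t$. Conjugation by $\cG$ preserves admissibility. The admissible functions of one of our commuting pairs form a real vector space, closed under local convergence in measure.

We first show that all odd real functions of $x=x_2$ are admissible. Write $E=e^{i\vartheta(x)}$ with $\vartheta(x)=\theta(x)-\theta(-x)$. Diagonal substitutions show that $e^{i\vartheta(\lambda x)}\in\cG$ for all $\lambda>0$. Since
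\[
k\bigl(\vartheta(e^{t/k}x)-\vartheta(x)\bigr)\ \longrightarrow\ t\,x\vartheta'(x)\qquad(k\to\infty),
\]
the function $H_0(x)=x\vartheta'(x)$ is admissible, and so are its dilates. By \eqref{inversion}, $\theta'(x)-\theta'(-x)=2\pi x$. Therefore
\[
H_0(x)=2\pi x|x|+2H_1(x),\qquad H_1(x)=x\,\theta'(-|x|).
\]
By \eqref{decay}, $\lambda^{-2}H_0(\lambda x)\to2\pi x|x|$ as $\lambda\to\infty$. So $x|x|$ is admissible, and hence so are $H_1$ and its dilates.

The function $r\mapsto H_1(e^r)$ is nonzero and decays exponentially as $r\to\pm\infty$. Its Fourier transform is therefore real analytic and nonzero almost everywhere. By Plancherel's theorem its translates span a dense subspace of $L^2(\R,dr)$. Since $H_1$ is real and odd, every real odd function in $L^2(\R,dx/|x|)$ is admissible. By truncation, so is every real odd measurable function.

In particular $\sin(\lambda x_2)$ is admissible for $\lambda\ne0$. Conjugating by $\e(\pm\lambda^{-1}\mu|\xi_1|\xi_2)$, we see that $\sin(\lambda x_2\pm\mu|\xi_1|)$ is admissible for every real $\mu$. Hence so is half the difference of these two functions,
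\[
\cos(\lambda x_2)\sin(\mu|\xi_1|).
\]
The Fourier series of the square wave now shows that $\cos(\lambda x_2)\sgn\sin(\mu|\xi_1|)$ is admissible. Letting $\mu\searrow0$, we find that $\cos(\lambda x_2)$ is admissible.

Substitutions from $SL_2(\R)$ then make the sine and the cosine of every nonzero linear form in $x_1,x_2$ admissible. Constants are admissible as well. Real trigonometric polynomials with arbitrary frequencies are dense in the real measurable functions for local convergence in measure, and the proposition follows.
\end{proof}

\subsection{Density}\label{sub:dense}

\begin{lemma}\label{lem:gen}
Let $\mathcal K$ be a strongly closed subgroup of $U(L^2(\R^n))$ which contains $\bA^{\otimes n}$ and all multiplications by unimodular functions. Then $\mathcal K=U(L^2(\R^n))$.
\end{lemma}

\begin{proof}
Let $\mathfrak k$ be the set of bounded skew-adjoint operators $X$ with $e^{tX}\in\mathcal K$ for all real $t$. By the Lie product and commutator formulas, $\mathfrak k$ is a real Lie algebra. The complex Lie algebra $\mathfrak k_{\mathbb C}=\mathfrak k+i\mathfrak k$ contains all bounded functions of $(x_1,\dots,x_n)$. By \eqref{Aconj} it also contains all bounded functions of $(p_1,\dots,p_n)$.

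Let $C,C'\subset\R^n$ be disjoint bounded measurable sets, and let $Q,Q'$ be the corresponding projections. Let $X\in\mathfrak k_{\mathbb C}$ be convolution with a smooth compactly supported function equal to $1$ on $C-C'$. Then
\[
Y=[Q,[X,Q']]=QXQ'+Q'XQ,\qquad [Q,Y]=QXQ'-Q'XQ .
\]
So $\mathfrak k_{\mathbb C}$ contains $QXQ'$, which is the operator $\psi\mapsto\bigl(\int_{C'}\psi\bigr)\mathbf 1_C$.

Let $W_k$ be the span of the indicator functions of the dyadic cubes of side $2^{-k}$ in $[-k,k)^n$. We have found all off-diagonal matrix units of $W_k$ in $\mathfrak k_{\mathbb C}$. Hence $\mathcal K$ contains $SU(W_k)$, acting trivially on $W_k^\perp$.

The spaces $W_k$ increase and have dense union. Given a unitary operator $Z$ and orthonormal vectors $v_1,\dots,v_d\in W_k$, approximate $Zv_1,\dots,Zv_d$ by orthonormal vectors in some $W_\ell\supset W_k$ of dimension greater than $d$. An element of $SU(W_\ell)$ sends the $v_j$ to these vectors. So $\bigcup_kSU(W_k)$ is strongly dense in the unitary group.
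\end{proof}

\begin{theorem}\label{thm:dense}
Let $\Re b>0$, with $b$ real or $|b|=1$, and let $I$ be a finite set with $|I|\ge2$. Then $\rho_b(\widehat G_I)$ is strongly dense in $U(L^2(\R^I))$.
\end{theorem}

\begin{proof}
Let $\mathcal K$ be the closure of the group generated by $\rho_b(\widehat G_I)$ and the scalars. For $|I|=2$, Proposition \ref{prop:mult} and Lemma \ref{lem:gen} show that $\mathcal K$ is the full unitary group.

For $|I|=n>2$, it follows that $\mathcal K$ contains every unitary operator acting in two of the factors. Among these are all unimodular functions of $x_1$ and the operators $\e(\lambda p_jx_k)$, $j\ne k$, which generate the substitutions from $SL_n(\R)$. So $\mathcal K$ contains every unimodular function of one linear form, and hence $e^{iH}$ for every real trigonometric polynomial $H$. By closedness it contains all multiplications by unimodular functions, and Lemma \ref{lem:gen} applies again.

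It remains to remove the scalars. They do not affect commutators, so the closure of $\rho_b(\widehat G_I)$ contains the commutator of any two unitary operators. It therefore contains the groups $SU(W_k)$ from the proof of Lemma \ref{lem:gen}, and their union is dense.
\end{proof}

\section{Relation to the quantum plane and the universal case}

\subsection{Equivalences of representations}

Theorems \ref{thm:FK} and \ref{thm:dense}, together with Schur's lemma, give the following sharper form of the theorem of Frenkel and Kim.

\begin{corollary}
Let $b>0$, $b^2\notin\mathbb Q$ and $2\le|I|<\infty$. The mutation operators and the unitary duality operators of the quantum plane generate a dense subgroup of $U(M^{\otimes I})$. The representation of $\widehat G_I$ on $M^{\otimes I}$ is irreducible, and every bounded operator intertwining $\rho_b$ with it is a multiple of $U^{\otimes I}$.
\end{corollary}

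Here the permutations need not be listed among the generators. By \eqref{rel3} they are words in the other operators up to scalars, and scalars are removed as in the proof of Theorem \ref{thm:dense}.

The proof of density also shows that there are no equivalences between different members of the family.

\begin{theorem}\label{thm:ineq}
Let $2\le|I|<\infty$. There is a unitary operator $W$ with $W\rho_b(y)W^{-1}\doteq\rho_{b'}(y)$ for all $y\in\widehat G_I$ if and only if $b'=b^{\pm1}$.
\end{theorem}

\begin{proof}
By \eqref{Psi}, $\rho_b=\rho_{1/b}$. Conversely, suppose that $W$ exists. The pairs of unitary operators $(Z,Z')$ with $WZW^{-1}\doteq Z'$ form a group. This group is strongly closed, because the circle is compact.

Let $H=x_2|x_2|$, and let $S$ be a product of operators $\e(\lambda\xi_1x_2)$, $\e(\lambda\xi_2x_1)$ realizing the substitution $(x_1,x_2)\mapsto(x_1/2,2x_2)$. In Section 4 the operators $E$, $S$ and $e^{itH}$ were obtained from scalar multiples of fixed words in the generators, by products, inverses and limits which do not depend on $b$. Let $E'$, $S'$ be their counterparts for $b'$. Then
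\[
WEW^{-1}\doteq E',\qquad WSW^{-1}\doteq S',\qquad We^{itH}W^{-1}\doteq e^{itH}.
\]
The scalar in the last relation is a continuous character of $t$, so $WHW^{-1}=H+\alpha$ for some real $\alpha$. Both $S$ and $S'$ conjugate $H$ to $4H$. Hence $4H+4\alpha=4H+\alpha$, and $\alpha=0$.

Thus $W$ commutes with all functions of $x_2$, and $E\doteq E'$. By \eqref{inversion}, $\Psi_b^2/\Psi_{b'}^2$ is constant. By \eqref{decay} the two functions $\theta$ coincide. Uniqueness of the Fourier transform in \eqref{Psi} gives
\[
\sinh(bw)\sinh(w/b)=\sinh(b'w)\sinh(w/b').
\]
Comparing coefficients of $w^4$, we get $b^2+b^{-2}=b'^2+b'^{-2}$. Since $b$ and $b'$ have positive real parts, $b'=b^{\pm1}$.
\end{proof}

\subsection{Infinite index sets}

The quantum universal Teichm\"uller space involves countably many triangles, those of the Farey tessellation. In \cite[\S6.2]{FK} the infinite tensor product is defined by means of a Gaussian measure. More generally, let $I$ be countably infinite, fix a unit vector $\Omega\in L^2(\R)$, and let $\mathcal M_I$ be the tensor product of copies of $L^2(\R)$ indexed by $I$, taken with respect to $\Omega$. A Gaussian vector $\Omega$ gives the $L^2$ space of a Gaussian measure. Every generator of $\widehat G_I$ acts in at most two factors, so $\rho_b$ is defined on $\mathcal M_I$.

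\begin{corollary}\label{cor:infinite}
The representation $\rho_b$ on $\mathcal M_I$ has strongly dense image in $U(\mathcal M_I)$, and it is not faithful.
\end{corollary}

\begin{proof}
The subspaces $L^2(\R^{I_0})\otimes\Omega^{\otimes(I\setminus I_0)}$, for finite $I_0\subset I$, form a directed family with dense union. Any two finite orthonormal systems of equal size in such a subspace are related by a unitary operator acting in the factors from $I_0$. So these operators are dense in $U(\mathcal M_I)$. Each of them is in the closure of the image by Theorem \ref{thm:dense}. The proof of Theorem \ref{thm:unfaithful} applies without change, since each generator moves only finitely many coordinates of $\mathbb H^I$.
\end{proof}

\end{document}
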